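# A short proof of the Serrin-type blowup criterion for compressible heat-conducting magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Li proved that a strong solution of the three-dimensional viscous, compressible, heat-conducting MHD equations, with vacuum allowed, continues as long as the density is bounded and the velocity lies in a Serrin class. We give a shorter and more elementary proof of the full theorem. It does not use the total energy equation, the $H^1$ energy estimate for the temperature, or Green function or BMO bounds for the Lamé system.

## 1. The theorem

Let $\Omega$ be $\mathbb R^3$ or a bounded smooth domain in $\mathbb R^3$. Let $\mu,\kappa,\nu,c_v,R>0$ and $2\mu+3\lambda\ge0$. With $\dot f=f_t+u\cdot\nabla f$, the equations are

$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho\dot u=\operatorname{div}\Sigma,\qquad c_v\rho\dot\theta-\kappa\Delta\theta=Q,\\
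H_t-\nu\Delta H=\operatorname{curl}(u\times H),\qquad \operatorname{div}H=0 .
\end{gathered}\tag{1}
$$

Here $P=R\rho\theta$ and

$$
\begin{aligned}
S(\nabla u)&=\mu(\nabla u+\nabla u^{\mathsf T})+\lambda(\operatorname{div}u)I, & F&=\big(P+\tfrac12|H|^2\big)I-H\otimes H,\\
\Sigma&=S(\nabla u)-F, & Q&=S(\nabla u):\nabla u-P\operatorname{div}u+\nu|\operatorname{curl}H|^2 .
\end{aligned}
$$

On a bounded domain we impose $u=H=0$ and $\partial_n\theta=0$ on $\partial\Omega$. On $\mathbb R^3$ we require $(\rho,u,\theta,H)\to(\tilde\rho,0,0,0)$ at infinity, where $\tilde\rho\ge0$ is a constant.

Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $V=\{f\in L^6:\nabla f\in L^2\}$. Let $V_0$ be the subspace with zero trace, so $V_0=V$ on $\mathbb R^3$. Fix $q\in(3,6]$. The data satisfy the boundary conditions and

$$
\begin{gathered}
\rho_0,\theta_0\ge0,\quad \rho_0-\tilde\rho\in H^1\cap W^{1,q},\quad (u_0,\theta_0,H_0)\in V_0\times V\times H^1_0,\\
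\nabla^2(u_0,\theta_0,H_0)\in L^2,\quad \operatorname{div}H_0=0,\quad \rho_0|u_0|^4+\rho_0\theta_0^2\in L^1,\\
-\operatorname{div}\Sigma|_{t=0}=\sqrt{\rho_0}\,g_1,\quad (\kappa\Delta\theta+Q+P\operatorname{div}u)|_{t=0}=\sqrt{\rho_0}\,g_2,\quad g_1,g_2\in L^2 .
\end{gathered}\tag{2}
$$

A *strong solution* on $[0,T]$ has $\rho,\theta\ge0$ and, on this time interval,

$$
\begin{gathered}
\rho-\tilde\rho\in C(H^1\cap W^{1,q}),\qquad \rho_t\in C(L^2\cap L^q),\\
(u,\theta,H)\in C(V_0\times V\times H_0^1),\qquad \nabla^2(u,\theta,H)\in C(L^2)\cap L^2(L^q),\\
\nabla(u_t,\theta_t,H_t)\in L^2(L^2),\qquad (\sqrt\rho\,u_t,\sqrt\rho\,\theta_t,H_t)\in L^\infty(L^2).
\end{gathered}\tag{3}
$$

If $\Omega$ is bounded and $\rho_0\equiv0$, integrating the second compatibility condition forces $u_0=H_0=0$ and $\theta_0$ constant. We exclude this trivial stationary case.

**Local theory** (Cho–Kim [4]; Fan–Yu [5] for MHD). *Data satisfying (2) generate a unique strong solution on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of $\Omega$, the constants, the norms in (2) and, for bounded $\Omega$, the mass $\int\rho_0$.*

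As in [8], we take the local theory as given, since it defines the maximal existence time $T^*$. It is the only result about (1) that we quote. Remark 1 shows that the lower bound on $T_0$ can be dispensed with.

**Theorem** (Huang–Li [8, Theorem 1.1]). *Assume (2), and let $3<r\le\infty$ and $\frac2s+\frac3r\le1$. If $T^*<\infty$, then*

$$
\lim_{T\to T^*}\Big(\|\rho\|_{L^\infty(0,T;L^\infty)}+\|u\|_{L^s(0,T;L^r)}\Big)=\infty .
$$

The case $H\equiv0$ is the criterion for the full compressible Navier–Stokes system.

## 2. Previous work and what is new

The criterion was proved for barotropic flow by Huang–Li–Xin [10] and for isentropic MHD by Xu–Zhang [15]. Huang–Li–Wang [9] treated heat-conducting flow with the stronger assumption $\operatorname{div}u\in L^1(L^\infty)$ in place of the density bound. The theorem above is due to Huang–Li [8]. For $H\equiv0$ there are Lorentz-space versions by Wang–Wei–Wu–Ye [12] and Xie–Xu–Zhang [14].

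I know of no proof of the full theorem simpler than the one in [8], and its devices recur in later work such as [2, 12]. What is new here is the proof, which removes three parts of that argument.

1. **The total energy is not used.** In [8] the first estimate goes through the equation for $c_v\theta+|u|^2/2$ and a functional with indefinite cross terms. We use one duality bound for $Q$, with two test functions, and our functional is a sum of squares. The only preliminary magnetic estimate is in $L^3$, instead of $L^p$ for $2\le p\le12$.

2. **The $H^1$ energy estimate for $\theta$ is omitted.** This is the longest computation in the appendix of [8]; compare [2]. It multiplies the temperature equation by $\dot\theta$ and integrates the heating terms by parts in time. A further Gronwall argument is then needed for $\sqrt\rho\,\dot\theta$. We bound $\sqrt\rho\,\dot u$, $H_t$, $\nabla\theta$ and $\sqrt\rho\,\dot\theta$ in one Gronwall argument. The device is to *square* the functional of the first three before adding $\int\rho\dot\theta^2$.

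3. **No endpoint elliptic theory is needed.** The logarithmic estimate for the Lamé system rests on pointwise Green matrix bounds in [8] and on a BMO estimate in [11]. We derive it from the ordinary $L^p$ estimates.

Several ideas are borrowed. The splitting $u=v+w$ is that of Sun–Wang–Zhang [11], here with the Maxwell stress included in $v$. The operator $\partial_t+\operatorname{div}(u\,\cdot)$ is Hoff's [7]. Estimating $H$ in $L^p$ first follows [6, 15]. Rewriting the viscous heating through the momentum equation is a familiar form of the energy balance; compare [8, 13]. The final logarithmic Gronwall argument goes back to Beale–Kato–Majda [3].

## 3. Tools

We argue by contradiction, and assume from now on that

$$
T^*<\infty,\qquad \rho\in L^\infty(0,T^*;L^\infty),\qquad u\in L^s(0,T^*;L^r).
$$

Constants $C$ may depend on these bounds, on $T^*$ and on the solution over $[0,T^*/2]$, but not on $t<T^*$. The notation $O(f)$ means a quantity bounded pointwise by $Cf$.

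### Standard inequalities

Put $L=\mu\Delta+(\mu+\lambda)\nabla\operatorname{div}$ and $a(z,\psi)=\int S(\nabla z):\nabla\psi$. On $V_0$ the form $a$ is symmetric and $a(z,z)\ge\mu\|\nabla z\|^2$. For $z\in V_0$ and $2\le p\le6$, the classical elliptic estimates ([1]; see [11, §2]) are

$$
\begin{aligned}
&\|\nabla z\|_p\le C\|G\|_p &&\text{if } Lz=\operatorname{div}G,\ G\in L^2\cap L^p,\\
&\|\nabla^2z\|_p\le C\|Lz\|_p,\quad \|\nabla z\|_6\le C\|Lz\| &&\text{if } Lz\in L^2\cap L^p .
\end{aligned}\tag{4}
$$

They also hold for $\Delta$. For the temperature we use $\|\nabla\theta\|_{H^1}\le C(\|\Delta\theta\|+\|\nabla\theta\|)$.

We have $\|f\|_6\le C\|\nabla f\|$ on $V_0$, and

$$
\|f\|_6\le C\big(\|\sqrt\rho f\|+\|\nabla f\|\big)\qquad(f\in V). \tag{5}
$$

For bounded $\Omega$ this follows from the Sobolev–Poincaré inequality, since the mean $\bar f$ satisfies $|\bar f|\int\rho_0\le\int\rho|f|+\int\rho|f-\bar f|$. In particular, $\dot u\in L^2(0,T;V_0)$ and $\dot\theta\in L^2(0,T;V)$ for $T<T^*$.

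For $f=\theta$ and $f=|u|^2$, the integral $\int\rho f^2$ is finite and

$$
\frac{d}{dt}\int\rho f^2=2\int\rho f\dot f. \tag{6}
$$

On $\mathbb R^3$, test $(\rho f^2)_t+\operatorname{div}(\rho f^2u)=2\rho f\dot f$ with $e^{-\varepsilon|x|}$, apply Gronwall's lemma, and let $\varepsilon\to0$.

The Serrin condition enters only through the following inequality. If $b$ lies in a Serrin class $L^s(L^r)$, then $\|bf\|\le\|b\|_r\|f\|^{1-3/r}\|f\|_6^{3/r}$. Since $2r/(r-3)\le s$, Young's inequality gives, for every $\varepsilon>0$,

$$
\|bf\|^2\le\varepsilon\|f\|_6^2+g_\varepsilon(t)\|f\|^2,\qquad g_\varepsilon\in L^1(0,T^*). \tag{7}
$$

If two functions $b$ have this property, so does their sum.

### Differentiating a balance law

Let $\Lambda f=f_t+\operatorname{div}(fu)=\dot f+f\operatorname{div}u$, acting componentwise. The next identity serves for both the momentum and the temperature equation.

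**Lemma 1.** *Let $T<T^*$ and let $W$ be $V_0$ or $V$. Suppose that on $(0,T)$*

$$
\rho z=\operatorname{div}A+B,
$$

*with $A\cdot n=0$ on $\partial\Omega$ if $W=V$. Assume $z\in L^2(W)$, $\sqrt\rho z\in L^\infty(L^2)$, $A\in L^\infty(H^1)$, $A_t\in L^2(L^2)$, $B\in L^\infty(W^{1,6/5})$ and $B_t\in L^2(L^{6/5})$. Then*

$$
\frac12\frac d{dt}\int\rho z^2=\ell(z),\qquad\text{where}\quad \ell(\varphi)=-\int\big(\Lambda A-(A\cdot\nabla)u\big)\cdot\nabla\varphi+\int\varphi\,\Lambda B .
$$

*Proof.* For smooth $\varphi\in W$ of bounded support, $\int\rho z\varphi=-\int A\cdot\nabla\varphi+\int B\varphi$. The same formula holds with $u\cdot\nabla\varphi$ in place of $\varphi$. Since $u=0$ on $\partial\Omega$, integration by parts turns the latter into

$$
\int\rho z\,u\cdot\nabla\varphi=-\int\big((A\cdot\nabla)u\big)\cdot\nabla\varphi+\int\operatorname{div}(A_iu)\,\partial_i\varphi-\int\operatorname{div}(Bu)\,\varphi .
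$$

Subtracting this from the time derivative of the first formula gives

$$
\frac d{dt}\int\rho z\varphi-\int\rho z\,u\cdot\nabla\varphi=\ell(\varphi). \tag{8}
$$

As $\ell\in L^2(0,T;W')$, this extends to all $\varphi\in W$ of bounded support.

It remains to justify testing with $z$. Mollify (8) in time and take $\varphi=\zeta z_\varepsilon$, where $z_\varepsilon$ is the time mollification of $z$ and $\zeta\in C_c^\infty(\mathbb R^3)$. Since $\rho_t\in C(L^3)$ and $z\in L^2(L^6)$, Friedrichs' commutator lemma gives $\partial_t[(\rho z)_\varepsilon-\rho z_\varepsilon]\to0$ in $L^2_{\rm loc}(0,T;L^2)$. Using $\rho_t=-\operatorname{div}(\rho u)$, we obtain in the limit

$$
\frac12\frac d{dt}\int\zeta\rho z^2-\frac12\int\rho z^2u\cdot\nabla\zeta=\ell(\zeta z).
$$

Take $\zeta=\zeta_0(x/k)$ with $\zeta_0=1$ near $0$, and let $k\to\infty$. Then $\zeta z\to z$ in $L^2(W)$, and the term with $\nabla\zeta$ tends to zero. ∎

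### The logarithmic estimate

**Lemma 2.** *Let $F\in H^1\cap W^{1,q}$ be any matrix field and put $m=\|F\|+\|F\|_\infty$. If $v\in V_0$ and $Lv=\operatorname{div}F$, then*

$$
\|\nabla v\|_\infty\le C\big(1+m\log(e+\|\nabla F\|_q)\big).
$$

*Proof.* Fix $x_0\in\Omega$ and put $\Omega_\delta=\Omega\cap B(x_0,\delta)$ for $0<\delta\le1$. Suppose that $z\in V_0$ solves $Lz=\operatorname{div}G$, where $G\in W^{1,q}(\Omega_\delta)$ and $\|G\|_p\le Cm\delta^{3/p}$ for $p=2,q$. We claim that

$$
|\nabla z(x_0)|\le C\big(m+\delta^{1-3/q}\|\nabla G\|_{L^q(\Omega_\delta)}\big). \tag{9}
$$

By (4) and the inequalities of Hölder and Sobolev,

$$
\|\nabla z\|_q\le Cm\delta^{3/q},\qquad \|z\|_{L^q(\Omega_\delta)}\le C\delta^{3/q-1/2}\|\nabla z\|\le Cm\delta^{3/q+1}.
$$

Take $\eta\in C_c^\infty(B(x_0,\delta))$ equal to $1$ near $x_0$, with $|\nabla^j\eta|\le C\delta^{-j}$. Then $|L(\eta z)|\le C\mathbf 1_{\Omega_\delta}(|\nabla G|+\delta^{-1}|\nabla z|+\delta^{-2}|z|)$. By (4) again,

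$$
\|\nabla(\eta z)\|_q\le Cm\delta^{3/q},\qquad \|\nabla^2(\eta z)\|_q\le C\big(m\delta^{3/q-1}+\|\nabla G\|_{L^q(\Omega_\delta)}\big).
$$

Now (9) follows from Morrey's inequality $\|f\|_\infty\le C(\delta^{-3/q}\|f\|_q+\delta^{1-3/q}\|\nabla f\|_q)$ on $\Omega$, with $f=\nabla(\eta z)$.

Split $F$ into its restrictions to $\Omega\setminus\Omega_1$, to the shells $\Omega_{2^{1-j}}\setminus\Omega_{2^{-j}}$ for $1\le j\le k$, and to $\Omega_{2^{-k}}$. Apply (9) to these pieces with $\delta=1$, $2^{-j}$ and $2^{-k}$, respectively. Every piece but the last vanishes on its $\Omega_\delta$. By linearity,

$$
|\nabla v(x_0)|\le C\big((k+2)m+2^{-k(1-3/q)}\|\nabla F\|_q\big).
$$

Choose the least $k$ with $2^{k(1-3/q)}\ge e+\|\nabla F\|_q$. ∎

## 4. Proof of the theorem

### Step 1. The magnetic field lies in a Serrin class

Test the induction equation with $|H|H$ and put $h=|H|^{3/2}$. This gives

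$$
\frac13\frac d{dt}\|h\|^2+\nu\int|H||\nabla H|^2\le C\int|u||H|^2|\nabla H|\le\frac\nu2\int|H||\nabla H|^2+C\|uh\|^2 .
$$

Since $\|h\|_6^2\le C\int|H||\nabla H|^2$, inequality (7) and Gronwall's lemma yield

$$
H\in L^\infty(0,T^*;L^3)\cap L^3(0,T^*;L^9).
$$

The second space is a Serrin class. Hence (7) holds for

$$
b:=|u|+|H| .
$$

The $L^3$ bound, with (4) and the Sobolev and Gagliardo–Nirenberg inequalities, also gives

$$
\begin{gathered}
\||H|^2\|\le\|H\|_3\|H\|_6\le C\|\nabla H\|,\qquad \||H|^2\|_6\le C\|H\|_3\|\nabla H\|_6\le C\|\Delta H\|,\\
\|\nabla H\|_{12/5}^2\le C\|H\|_3\|\Delta H\|\le C\|\Delta H\| .
\end{gathered}\tag{10}
$$

### Step 2. The first energy estimate

Let $v\in V_0$ solve $Lv=\operatorname{div}F$, and put $w=u-v$. Then $Lw=\rho\dot u$. For $\psi\in V_0$,

$$
a(v,\psi)=\int F:\nabla\psi,\qquad a(w,\psi)=\int\Sigma:\nabla\psi=-\int\rho\dot u\cdot\psi , \tag{11}
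$$

where the last equality requires $\sqrt\rho\,\psi\in L^2$. For $T<T^*$ we have $F_t\in L^\infty(0,T;L^2)$ by (3), so $v,w\in H^1(0,T;V_0)$. Define

$$
\begin{aligned}
E&=1+\|\nabla w\|^2+\|\sqrt\rho\,\theta\|^2+\|\nabla H\|^2,\\
D&=E+\|\sqrt\rho\,\dot u\|^2+\|\nabla\theta\|^2+\|H_t\|^2+\|\Delta H\|^2,\\
\Phi&=|\nabla u|+|\nabla w|+|\nabla H|+|H|^2+\sqrt\rho\,\theta,\qquad N=\|b\Phi\| .
\end{aligned}
$$

By (4), $\|\nabla u\|_p\le\|\nabla w\|_p+C\|F\|_p$ for $p=2,6$. Together with (4), (5) and (10), this shows

$$
\|\Phi\|^2\le CE,\qquad \|\Phi\|_6^2+\|\theta\|_6^2+\|\nabla^2w\|^2\le CD. \tag{12}
$$

**The heat source.** We claim that

$$
\Big|\int Q\varphi\Big|\le C\big(N+\|\Delta H\|\big)D^{1/2}\qquad\text{for }\varphi=\theta\text{ and }\varphi=\operatorname{div}w. \tag{13}
$$

Write $Q=\Sigma:\nabla u+J$, where $J=O(|H|^2|\nabla u|+|\nabla H|^2)$. By (10),

$$
\|J\|_{6/5}\le C\|H\|_3N+C\|\nabla H\|_{12/5}^2\le C(N+\|\Delta H\|).
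$$

Taking $\psi=\varphi u$ in (11) gives

$$
\int Q\varphi=-\int\rho\dot u\cdot u\,\varphi-\int\Sigma:(u\otimes\nabla\varphi)+\int J\varphi .
$$

For both choices of $\varphi$ we have $\sqrt\rho\,|\varphi|+|\Sigma|\le C\Phi$ and $\|\varphi\|_6+\|\nabla\varphi\|\le CD^{1/2}$. Hölder's inequality now proves (13).

**Three energy relations.** Square the induction equation and integrate. Then test the temperature equation with $\theta$, using (6) and (13). The results are

$$
\nu\frac d{dt}\|\nabla H\|^2+\|H_t\|^2+\nu^2\|\Delta H\|^2=\|\operatorname{curl}(u\times H)\|^2\le CN^2, \tag{14}
$$

$$
\frac{c_v}2\frac d{dt}\|\sqrt\rho\,\theta\|^2+\kappa\|\nabla\theta\|^2\le C\big(N+\|\Delta H\|\big)D^{1/2}. \tag{15}
$$

Next, $a(w,w_t)=a(w,u_t)-a(v_t,w)$, so (11) gives

$$
\frac12\frac d{dt}a(w,w)+\|\sqrt\rho\,\dot u\|^2=\int\rho\dot u\cdot(u\cdot\nabla u)-\int F_t:\nabla w .
$$

Here $F_t:\nabla w=P_t\operatorname{div}w+O(|H_t|\,b\Phi)$. The temperature equation reads $P_t=-\operatorname{div}(Pu)+\frac R{c_v}(\kappa\Delta\theta+Q)$. Using the boundary conditions for $u$ and $\theta$, we get

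$$
\int P_t\operatorname{div}w=\int\Big(Pu-\frac{R\kappa}{c_v}\nabla\theta\Big)\cdot\nabla\operatorname{div}w+\frac R{c_v}\int Q\operatorname{div}w .
$$

Since $\|Pu\|+\|u\cdot\nabla u\|\le CN$, (12) and (13) imply

$$
\frac12\frac d{dt}a(w,w)+\|\sqrt\rho\,\dot u\|^2\le C\big(N+\|\Delta H\|+\|\nabla\theta\|\big)D^{1/2}. \tag{16}
$$

**Summation.** For $K\ge1$, add (16), $K$ times (15), and $K^3$ times (14). The right side of the sum is at most

$$
\tfrac12D+C_0\big(\|\nabla\theta\|^2+K^2\|\Delta H\|^2+K^3N^2\big),
$$

with $C_0$ independent of $K$. Fix $K$ so that $K\kappa\ge C_0+1$ and $K^3\nu^2\ge C_0K^2+1$. The functional

$$
\mathcal E=1+\tfrac12a(w,w)+\tfrac12Kc_v\|\sqrt\rho\,\theta\|^2+K^3\nu\|\nabla H\|^2
$$

is comparable to $E$ and satisfies $\mathcal E'+\frac12D\le E+CN^2$. By (7) and (12), $CN^2\le\frac14D+gE$ for some $g\in L^1(0,T^*)$. Gronwall's lemma gives

$$
\sup_{t<T^*}E+\int_0^{T^*}D\,dt<\infty. \tag{17}
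$$

### Step 3. The second energy estimate

By (12), (17), interpolation and Sobolev's inequality,

$$
\|\Phi\|+\|b\|_6\le C,\qquad \|\Phi\|_3\le CD^{1/4},\qquad \|b\|_\infty+\|\Phi\|_p\le CD^{1/2}\quad(2\le p\le6). \tag{18}
$$

The induction equation gives $\nu\|\Delta H\|\le\|H_t\|+C\|b\|_6\|\Phi\|_3\le\|H_t\|+CD^{1/4}$. Therefore

$$
D\le C\big(1+\|\sqrt\rho\,\dot u\|^2+\|H_t\|^2+\|\nabla\theta\|^2\big). \tag{19}
$$

Put

$$
Y=\|\sqrt\rho\,\dot\theta\|^2,\qquad Z=D^2+Y,\qquad \Gamma=\|\nabla\dot u\|^2+\|\nabla H_t\|^2 .
$$

We collect the error terms in the single function

$$
\Psi=\Phi^2+\rho|\dot\theta|+b\big(|H_t|+|\nabla^2H|\big)+b^2\Phi .
$$

We have $\|\Psi\|\le\|\Phi\|_4^2+CY^{1/2}+C\|b\|_\infty D^{1/2}+\|b\|_6^2\|\Phi\|_6$, and the temperature equation gives $\Delta\theta=O(\Psi)$. Hence, by (18),

$$
\|\Psi\|^2+\|\nabla\theta\|_{H^1}^2\le CZ. \tag{20}
$$

We use the elementary formulas

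$$
(\nabla f)^{\displaystyle\cdot}=\nabla\dot f+O(|\nabla u||\nabla f|),\qquad \dot P=R\rho\dot\theta-P\operatorname{div}u,\qquad (\nabla H)^{\displaystyle\cdot}=\nabla H_t+O(b|\nabla^2H|),
$$

together with $\dot H=H_t+O(b\Phi)$ and $u_t=\dot u+O(b\Phi)$. Since $Q$ is a quadratic form in $(\nabla u,P,\nabla H)=O(\Phi)$, they give

$$
\begin{aligned}
\Lambda\Sigma&=S(\nabla\dot u)+O(\Psi), & (u\times H)_t&=\dot u\times H+O(\Psi),\\
\Lambda\nabla\theta&=\nabla\dot\theta+O(\Phi|\nabla\theta|), & \Lambda Q&=O\big(\Phi\,(|\nabla\dot u|+|\nabla H_t|+\Psi)\big).
\end{aligned}\tag{21}
$$

For $T<T^*$, each of $\nabla u$, $\nabla\theta$, $\nabla H$, $P$ and $H\otimes H$ lies in $L^\infty(0,T;H^1)$ and has time derivative in $L^2(0,T;L^2)$. Thus $\Sigma$, $\nabla\theta$ and $Q$ have the regularity required in Lemma 1.

**Momentum.** Apply Lemma 1 with $W=V_0$ to each component of $\rho\dot u=\operatorname{div}\Sigma$. By (20), (21) and $|\Sigma||\nabla u|\le C\Psi$,

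$$
\frac d{dt}\|\sqrt\rho\,\dot u\|^2+\mu\|\nabla\dot u\|^2\le C\|\Psi\|^2\le CZ. \tag{22}
$$

**Induction.** Differentiate the induction equation in $t$ and test with $H_t$. This is legitimate because $H_t\in L^2(H^1_0)$ and $H_{tt}\in L^2(H^{-1})$. Since $\|\dot u\times H\|\le\|\dot u\|_6\|H\|_3$,

$$
\frac d{dt}\|H_t\|^2+\nu\|\nabla H_t\|^2\le C\|(u\times H)_t\|^2\le C\|\nabla\dot u\|^2+CZ. \tag{23}
$$

**Temperature gradient.** Here we only differentiate the norm. By (20) and (21),

$$
\frac d{dt}\|\nabla\theta\|^2=\int\Lambda|\nabla\theta|^2\le2\|\nabla\theta\|\|\nabla\dot\theta\|+C\|\Phi\|\|\nabla\theta\|_4^2\le2D^{1/2}\|\nabla\dot\theta\|+CZ. \tag{24}
$$

**Temperature.** Apply Lemma 1 with $W=V$, $z=\dot\theta$, $A=\kappa\nabla\theta/c_v$ and $B=Q/c_v$. By (21),

$$
\frac{c_v}2Y'+\kappa\|\nabla\dot\theta\|^2\le C\|\Phi\|_3\|\nabla\theta\|_6\|\nabla\dot\theta\|+C\|\Phi\|_3\big(\Gamma^{1/2}+\|\Psi\|\big)\|\dot\theta\|_6 .
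$$

By (5), $\|\dot\theta\|_6\le C(Y^{1/2}+\|\nabla\dot\theta\|)$. So (18), (20) and Young's inequality give

$$
c_vY'+\kappa\|\nabla\dot\theta\|^2\le C_1D\,(\Gamma+Z). \tag{25}
$$

**Summation.** Let $X=1+K_1\|\sqrt\rho\,\dot u\|^2+\|H_t\|^2+\|\nabla\theta\|^2$. For a large fixed $K_1$, (22)–(24) give

$$
X'+\nu\Gamma\le2D^{1/2}\|\nabla\dot\theta\|+CZ. \tag{26}
$$

By (19), $X$ is comparable to $D$. Multiplying (26) by $X$ therefore produces the dissipation needed to absorb the term $D\Gamma$ in (25). Fix $K_2$ with $2K_2\nu X\ge C_1D+1$, multiply (26) by $2K_2X$, and add (25):

$$
(K_2X^2+c_vY)'+\Gamma+\kappa\|\nabla\dot\theta\|^2\le CD^{3/2}\|\nabla\dot\theta\|+CDZ\le\frac\kappa2\|\nabla\dot\theta\|^2+CDZ .
$$

The last step uses $D^3\le DZ$. The functional $K_2X^2+c_vY$ is comparable to $Z$, and it is bounded near $t=0$ by (3). Moreover $D\in L^1(0,T^*)$ by (17). Gronwall's lemma gives

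$$
\operatorname*{ess\,sup}_{t<T^*}Z+\int_0^{T^*}\big(\Gamma+\|\nabla\dot\theta\|^2\big)\,dt<\infty. \tag{27}
$$

### Step 4. The density gradient and continuation

By (12), (18), (20) and (27), the norms $\|b\|_\infty$, $\|\theta\|_6$, $\|\nabla\theta\|_{H^1}$ and $\|\nabla H\|_{H^1}$ are bounded on $[0,T^*)$. Hence so is $\|\theta\|_\infty$. Put

$$
y=e+\|\nabla\rho\|+\|\nabla\rho\|_q,\qquad \gamma=1+\|\nabla\dot u\|\in L^2(0,T^*).
$$

Then

$$
\|F\|+\|F\|_\infty\le C,\qquad \|\nabla F\|+\|\nabla F\|_q\le Cy,\qquad \|\rho\dot u\|_p\le C\gamma\quad(2\le p\le6).
$$

By (4), $\|\nabla w\|_\infty\le C\|\nabla w\|_{W^{1,6}}\le C\gamma$. Apply Lemma 2 to $v$, and (4) to $Lu=\rho\dot u+\operatorname{div}F$. This gives

$$
\|\nabla u\|_\infty\le C\gamma\log y,\qquad \|\nabla^2u\|_p\le C(\|\rho\dot u\|_p+y)\quad(p=2,q). \tag{28}
$$

The density gradient solves the transport equation $(\nabla\rho)^{\displaystyle\cdot}=O(|\nabla u||\nabla\rho|+|\nabla^2u|)$. Its $L^2$ and $L^q$ estimates, with (28), give

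$$
y(t)\le y(0)+C\int_0^t\gamma\,y\log y\,d\tau .
$$

Gronwall's lemma, applied to the logarithm of the right side, shows that $y$ is bounded on $[0,T^*)$. By (27) and (28), so is $\|\nabla^2u\|$.

The remaining norms in (2) are bounded by integrating in time the inequalities

$$
\|\rho_t\|\le\|u\|_\infty\|\nabla\rho\|+C\|\nabla u\|\le C,\qquad \|H_t\|\le C,\qquad \frac d{dt}\int\rho|u|^4\le C\|u\|_6^3\|\sqrt\rho\,\dot u\|\le C .
$$

For almost every $t_0<T^*$, the equations give the compatibility conditions at time $t_0$, with

$$
g_1=-\sqrt\rho\,\dot u,\qquad g_2=\sqrt\rho\,\big(c_v\dot\theta+R\theta\operatorname{div}u\big).
$$

These are bounded in $L^2$ by (27). Thus the solution at time $t_0$ satisfies (2) with norms independent of $t_0$, and with the same mass if $\Omega$ is bounded. The local theory extends it to $[0,t_0+T_0]$, with $T_0>0$ independent of $t_0$. Choosing $t_0>T^*-T_0$ contradicts the maximality of $T^*$. The theorem is proved. ∎

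## 5. Two remarks on the local theory

**Remark 1.** Local existence and uniqueness suffice, without a lower bound on $T_0$, because one can restart at $T^*$ itself.

Indeed, (27), (28) and the elliptic estimates for $H$ and then $\theta$ give all the integrability conditions in (3) with $T=T^*$. Linear transport theory then gives the required continuity of $\rho$ up to $T^*$.

The functions $\rho\dot u$, $\rho\dot\theta$ and $H_t$ are square integrable in time with values in $H_0^1$, $H^1$ and $H_0^1$, respectively. By (8) and the induction equation, their time derivatives are square integrable with values in the dual spaces. Hence they lie in $C([0,T^*];L^2)$. By interpolation, so do $\operatorname{div}F$, $Q$ and $\operatorname{curl}(u\times H)$. The elliptic estimates now give $\nabla^2(u,\theta,H)\in C([0,T^*];L^2)$.

Finally, $\sqrt\rho$ converges uniformly as $t\to T^*$. Weak limits of $g_1,g_2$ therefore give (2) at time $T^*$.

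**Remark 2.** The definition in [8] allows any exponent $q_0>3$ in place of $q$ in (3). This gives no longer existence time. A solution in any such class has $\rho$ and $u$ bounded on compact time intervals. By uniqueness and the theorem, the solution with exponent $q$ exists at least as long.
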